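\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Four-Manifolds with Nearly Minimal Weyl Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
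On $\CP^2$ and on $S^2\times S^2$, the standard K\"ahler--Einstein metric
has the least Weyl energy among metrics with nonnegative Yamabe constant.
We ask whether a conformal class whose energy is almost minimal must be close
to the standard class, and show that it must, at the optimal rate. If the
energy exceeds the minimum by a small amount $2\de^2$, then after a
diffeomorphism the Yamabe metric is within $C\de$ of the standard metric, both
in $W^{2,2}$ and uniformly. In particular the two conformal classes are
$(1+C\de)$-quasiconformally equivalent.
\end{abstract}

\tableofcontents

\section{Introduction and main result}
\label{sec:intro}

The Weyl energy of a smooth Riemannian metric $g$ on a closed, connected,
oriented four-manifold $M$ is
\begin{equation}
  \cW(g)=\int_M \big(|W^+|^2+|W^-|^2\big)\,dv .
\end{equation}
Here $W^\pm$ are the self-dual and anti-self-dual parts of the Weyl tensor,
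regarded as trace-free endomorphisms of $\Lambda^\pm$ with the
Hilbert--Schmidt norm. We write $\Rm$, $\Ric$ and $R$ for the Riemann, Ricci
and scalar curvatures, and $E=\Ric-\frac14Rg$. The energy is invariant under
diffeomorphisms and conformal changes of metric, and so is the Yamabe constant
\[
  Y(g)=\inf_{u\not\equiv0}\ \norm{u}_{L^4}^{-2}
  \int_M\big(6|\nabla u|^2+Ru^2\big)\,dv .
\]
Each conformal class contains a metric of volume one with $R\equiv Y$
(see \cite{LP}). We call it a \emph{Yamabe metric}.

The energy is tied to the Euler characteristic $\chi$ and the signature
$\tau$ of $M$ by
\begin{equation}
\label{eq:GB}
  8\pi^2\chi=\cW(g)+\int_M\Big(\frac{R^2}{24}-\frac{|E|^2}{2}\Big)dv,
  \qquad
  12\pi^2\tau=\int_M\big(|W^+|^2-|W^-|^2\big)\,dv .
\end{equation}
The second formula gives the topological bound $\cW\ge12\pi^2|\tau|$.
Another bound is due to Gursky \cite{G1}. Put $d:=2\chi+3\tau$. If
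$b_2^+(M)>0$ and $Y(g)\ge0$, then
\begin{equation}
\label{eq:gursky}
  \de(g)^2:=\int_M|W^+|^2\,dv-\frac{4\pi^2}{3}\,d\ \ge\ 0 ,
\end{equation}
and when $Y(g)>0$ equality holds exactly if $g$ is conformal to a
K\"ahler--Einstein metric of positive scalar curvature.

We study \eqref{eq:gursky} on $\CP^2$, where $d=9$, and on $S^2\times S^2$,
where $d=8$. Let $g_0$ be the Fubini--Study metric, or the product of two
equal round metrics, scaled to have volume one. Then
\begin{equation}
\label{eq:excess}
  \cW(g)=\cW(g_0)+2\de(g)^2,\qquad
  \cW(g_0)=12\pi^2\ \text{ or }\ \tfrac{64}{3}\pi^2 \ \text{ respectively}.
\end{equation}
On $\CP^2$ we have $\de(g)=\norm{W^-}_{L^2}$, so there \eqref{eq:gursky} is
the signature bound. By the classification of del Pezzo surfaces and the
uniqueness theorem of \cite{BM}, every positive K\"ahler--Einstein metric on
these two manifolds is homothetic to $g_0$. By Obata's theorem \cite{O},
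$g_0$ is the only metric of volume one and constant scalar curvature in its
conformal class. Hence the minimizers form a single orbit:
\begin{equation}
\label{eq:equality}
\begin{split}
  &\text{if $g$ has volume one, $R$ is a positive constant and $\de(g)=0$,}\\
  &\text{then $g$ is isometric to $g_0$.}
\end{split}
\end{equation}

The known results on nearly minimal energy are mostly topological. Chang,
Gursky and Yang \cite{CGY} proved a sphere theorem under a sharp bound on
$\cW$. Chang, Gursky and Zhang \cite{CGZ} showed that suitable pinching of
$\cW$ near the Fubini--Study value forces $M$ to be diffeomorphic to $\CP^2$,
and Lai \cite{L} recently did the same for $S^2\times S^2$. The last two
papers run a curvature flow for a fixed time and prove that the
\emph{evolved} metric is close to $g_0$. They do not bound the distance from
the initial metric to $g_0$.

The closest metric result we know of concerns $S^4$. Chang, Prywes and Yang
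\cite{CPY} bound the bi-Lipschitz distance from a positive Yamabe metric with
small Weyl energy to the round metric, but their bound also involves the $L^2$
norm of the Bach tensor, and thus four derivatives of the metric. The
difficulty in using the energy alone is that $L^2$ curvature is critical in
dimension four. At best it controls the metric in $W^{2,2}$, and $W^{2,2}$
does not embed in $L^\infty$.

For a tensor $T$ on $(M,g_0)$ and a metric $g$ on $M$, define
\begin{equation}
\label{eq:dist}
  \norm{T}_X:=\norm{T}_{L^\infty}+\norm{T}_{W^{2,2}},\qquad
  \dist(g,g_0):=\inf_{\phi}\norm{\phi^*g-g_0}_X ,
\end{equation}
where $\phi$ runs over the smooth diffeomorphisms of $M$. Our result is that
this distance is comparable to the square root of the energy excess.

\begin{theorem}
\label{thm:main}
Let $M$ be $\CP^2$ or $S^2\times S^2$. There are $\de_0>0$ and $C_0>1$ with
the following property. If $g$ is a Yamabe metric on $M$ with $Y(g)\ge0$ and
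$\de:=\de(g)<\de_0$, then
\begin{equation}
\label{eq:main}
  C_0^{-1}\de\ \le\ \dist(g,g_0)\ \le\ C_0\,\de .
\end{equation}
In particular, there is a diffeomorphism $\phi$ of $M$ such that, at every
point,
\begin{equation}
\label{eq:bilip}
  (1-2C_0\de)\,g_0\ \le\ \phi^*g\ \le\ (1+2C_0\de)\,g_0 .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
The hypotheses on $Y$ and $\de$ are conformally invariant. So every conformal
class that satisfies them is $(1+C\de)$-quasiconformally equivalent to $[g_0]$.
By the min-max principle, \eqref{eq:bilip} also puts every Laplace eigenvalue
of $g$ within a factor $1+C\de$ of the corresponding one for $g_0$.
\item
The lower bound in \eqref{eq:main} shows that the rate is optimal. The
constants depend on no further norm of the curvature, and we do not assume
that the curvature is non-concentrated. The theorem is an analogue for the Weyl
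tensor of the $W^{2,2}$ and $C^0$ estimates of De Lellis and M\"uller
\cite{DM1,DM2} for nearly umbilical surfaces.
\item
Among manifolds with $d\ge7$, equality in \eqref{eq:gursky} is attained only
on $\CP^2$ and $S^2\times S^2$. It is also attained on the del Pezzo surfaces
with $1\le d\le6$ (see \cite{T}). We do not treat these, because the argument
that rules out bubbles in Section~\ref{sec:flow} needs $d>6$. We make no claim
about classes with $Y<0$.
\end{enumerate}
\end{remark}

In Section~\ref{sec:near} we prove an a priori estimate for metrics that are
$X$-close to a rigid Einstein metric. Its pointwise part comes from choosing
a Coulomb coframe, in the manner of Uhlenbeck \cite{U}, and making the coframe
exact by a bounded correction, which is supplied by an inequality of
Bourgain--Brezis type due to Maz'ya \cite{BB,M}. The use of frames to obtain
bi-Lipschitz maps goes back to work on surfaces (see \cite{H}) and, in higher
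dimensions, to \cite{HK}. In Section~\ref{sec:flow} we remove the closeness
assumption by a continuity argument along Streets' $L^2$ curvature flow.
Section~\ref{sec:lemmas} contains the auxiliary lemmas.

\medskip

\noindent {\bf Remark on notation:}
constants written $C$ depend only on $(M,g_0)$ and need not be the same at
each occurrence. All metrics are smooth. We write $\norm{\cdot}_p$ for the
$L^p$ norm. Unless stated otherwise, norms and $\nabla$ refer to $g_0$ in
Sections~\ref{sec:near}, \ref{sec:forms} and \ref{sec:gauge}, and to the
metric under discussion elsewhere.


\section{Metrics near a rigid Einstein metric}
\label{sec:near}

In this section $(M,g_0)$ is any closed connected four-manifold with
$\Ric_{g_0}=\lambda g_0$ and $\lambda>0$. In particular $b_1(M)=0$. Let $\Ro$
be the action of the curvature of $g_0$ on symmetric two-tensors, with the sign
for which $\Ro g_0=\Ric_{g_0}$. We call $g_0$ \emph{infinitesimally rigid} if
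the only symmetric tensor $k$ with
\begin{equation}
\label{eq:TT}
  \nabla^*\nabla k=2\Ro k,\qquad \dv k=0,\qquad \tr k=0
\end{equation}
is $k=0$. The metrics in Theorem~\ref{thm:main} have this property
(Lemma~\ref{lem:rigid}). Set
\[
  \cE(g):=\Ric_g-\lambda g,\qquad Z(g):=\norm{\cE(g)}_{L^2(g)} .
\]
The quantity $Z$ is invariant under diffeomorphisms.

\begin{theorem}
\label{thm:near}
Suppose $g_0$ is infinitesimally rigid. There are $\eta_0>0$ and $C_1>0$ such
that every metric $g$ with $\dist(g,g_0)\le\eta_0$ satisfies
\[
  \dist(g,g_0)\le C_1Z(g).
\]
\end{theorem}

\begin{proof}
There are six steps. Throughout, $h:=g-g_0$.

\medskip

{\bf Step 1: the space $X$.}
On any closed Riemannian four-manifold, integration by parts gives
\begin{equation}
\label{eq:interp}
  \norm{\nabla T}_4^2\le C\norm{T}_\infty\norm{\nabla^2T}_2
\end{equation}
with an absolute constant. Together with the embedding $W^{1,2}\subset L^4$,
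this yields
\begin{equation}
\label{eq:algebra}
  \norm{S\otimes T}_X\le C\norm S_X\norm T_X,\qquad
  \norm{S\otimes T}_{W^{1,2}}\le C\norm S_{W^{1,2}}\norm T_X .
\end{equation}
We will also use the embeddings $W^{2,3}\subset X\subset W^{1,4}$.

Fix a small $\eta_1>0$ and suppose $\norm h_X\le\eta_1$. The difference
$\Gamma=\nabla^g-\nabla$ of the Levi-Civita connections satisfies
$|\Gamma|\le C|\nabla h|$ and $|\nabla\Gamma|\le C(|\nabla^2h|+|\nabla h|^2)$.
We have $|\nabla^gT-\nabla T|\le C|\Gamma||T|$ and
\[
  |(\nabla^g)^2T-\nabla^2T|\le C|\Gamma|\min(|\nabla T|,|\nabla^gT|)
  +C(|\nabla\Gamma|+|\Gamma|^2)|T| .
\]
Let $X(g)$ be the norm in \eqref{eq:dist} taken with respect to $g$. Applying
\eqref{eq:interp} for both metrics, we get
\begin{equation}
\label{eq:equiv}
  C^{-1}\norm T_X\le\norm T_{X(g)}\le C\norm T_X
  \qquad\text{if }\norm h_X\le\eta_1 .
\end{equation}

Regard $\Rm_g$ as a two-form with values in $\mathrm{End}(TM)$. Write
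$\Rm_0=\Rm_{g_0}$, and use a prime for linearization at $g_0$. The remainder
$\Rm_g-\Rm_0-\Rm'h$ is pointwise at most
$C(|h||\nabla^2h|+|\nabla h|^2+|h|^2)$. Hence, for $\norm h_X\le\eta_1$,
\begin{equation}
\label{eq:taylor}
  \norm{\Rm_g-\Rm_0-\Rm'h}_2+\norm{\cE(g)-\cE'h}_2\le C\norm h_X^2 .
\end{equation}

\medskip

{\bf Step 2: the linearized operator.}
By the Berger--Ebin decomposition (see \cite[Ch.~4]{Be}), there are a smooth
vector field $\xi$ and a smooth symmetric tensor $k$ with
\begin{equation}
\label{eq:BE}
  h=\cL_\xi g_0+k,\qquad \dv k=0,\qquad
  \norm\xi_{W^{j+1,2}}\le C\norm h_{W^{j,2}}\quad(j=0,2).
\end{equation}
Diffeomorphism invariance gives $\Rm'(\cL_\xi g_0)=\cL_\xi\Rm_0$ and
$\cE'(\cL_\xi g_0)=0$. For divergence-free $k$, the variation of the Ricci
tensor \cite[Theorem~1.174]{Be} gives
\begin{equation}
\label{eq:lin}
  \cE'k=\tfrac12\big(\nabla^*\nabla k-2\Ro k-\nabla^2\tr k\big).
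\end{equation}
The symbol of the right side at a covector $p$ is
$k\mapsto\frac12(|p|^2k+(\tr k)\,p\otimes p)$, so this operator is elliptic.

If $\dv k=0$ and $\cE'k=0$, the trace of \eqref{eq:lin} reads
$\nabla^*\nabla\tr k=\lambda\tr k$. By Lichnerowicz's bound the nonzero
eigenvalues of the Laplacian are at least $\frac43\lambda$, so $\tr k=0$. Then
$k$ solves \eqref{eq:TT} and vanishes. The elliptic estimate and Rellich's
theorem now give $\norm k_{W^{2,2}}\le C\norm{\cE'k}_2$ for all
divergence-free $k$. With \eqref{eq:taylor} we conclude that, for
$\norm h_X\le\eta_1$,
\begin{equation}
\label{eq:k}
  \norm k_{W^{2,2}}\le C\big(Z(g)+\norm h_X^2\big).
\end{equation}
Since $\Rm'h=\cL_\xi\Rm_0+\Rm'k$ and
$\norm{\cL_\xi\Rm_0}_2\le C\norm\xi_{W^{1,2}}$, we also get
\begin{equation}
\label{eq:Rm}
  \norm{\Rm_g-\Rm_0}_2\le C\big(Z(g)+\norm h_2+\norm h_X^2\big).
\end{equation}

\medskip

{\bf Step 3: an almost closed coframe.}
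Estimate \eqref{eq:k} gives no bound on $k$ in $L^\infty$. This step and the
next obtain a pointwise bound in a different gauge. They prove the following.

\begin{lemma}
\label{lem:critical}
There is $\eta_2\in(0,\eta_1]$ such that $\norm h_X\le\eta_2$ implies
\[
  \dist(g,g_0)\le C\kappa(g),\qquad
  \kappa(g):=\norm{\Rm_g-\Rm_0}_2+\norm h_{W^{1,3}} .
\]
\end{lemma}

Write $\kappa=\kappa(g)$, and note that $\kappa\le C\eta_2$. Let $b$ be the
positive symmetric endomorphism of $TM$ with $g=g_0(b\,\cdot,b\,\cdot)$. It is
a power series in $h$, so
\[
  \norm{b^{\pm1}-1}_X\le C\norm h_X,\qquad
  \norm{b-1}_{W^{1,3}}\le C\kappa .
\]
The connection $b\circ\nabla^g\circ b^{-1}=\nabla+a$ preserves $g_0$, so $a$ is
a one-form with values in $\mathfrak{so}(TM)$. From
$a=b\nabla(b^{-1})+b\Gamma b^{-1}$ we get $|a|\le C|\nabla h|$ and
$\norm a_{W^{1,2}}\le C\eta_2$. The curvature of $\nabla+a$ is
$F_a=b\,\Rm_g\,b^{-1}$. Therefore
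\[
  \norm{F_a-\Rm_0}_2+\norm a_3\le C\kappa .
\]

For small $\eta_2$, Lemma~\ref{lem:gauge} gives a smooth section $Q$ of
$SO(TM)$ such that $Q^{-1}\circ(\nabla+a)\circ Q=\nabla+A$ with
\[
  \norm A_{W^{1,2}}+\norm{Q-1}_{W^{1,3}}\le C\kappa,\qquad \norm Q_X\le C .
\]
Define $e:=Q^{-1}b$, viewed as a one-form with values in $TM$. Then
\begin{equation}
\label{eq:e}
  g=g_0(e\,\cdot,e\,\cdot),\qquad \norm e_X\le C,\qquad
  \norm{e-1}_{W^{1,3}}\le C\kappa .
\end{equation}
We do not claim that $e-1$ is small in $L^\infty$. We have
$e\circ\nabla^g\circ e^{-1}=\nabla+A$, and $\nabla^g$ is torsion-free, so
$d^\nabla e=-A\wedge e$. By \eqref{eq:algebra},
\begin{equation}
\label{eq:de}
  \norm{d^\nabla e}_{W^{1,2}}\le C\kappa .
\end{equation}

\medskip

{\bf Step 4: integrating the coframe.}
Fix an isometric embedding $\iota:(M,g_0)\to\R^N$, with second fundamental
form $\II$. Consider the $\R^N$-valued one-form $\theta:=d\iota\circ e$.
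Because $\II$ is symmetric,
\[
  d\theta(U,V)=d\iota\big(d^\nabla e(U,V)\big)
  +\II\big(U,(e-1)V\big)-\II\big(V,(e-1)U\big).
\]
So $\norm{d\theta}_{W^{1,2}}\le C\kappa$ by \eqref{eq:e} and \eqref{eq:de}.
Applying Lemma~\ref{lem:hodge} to each component, we find a smooth map
$y:M\to\R^N$ and a smooth one-form $\beta$ with
\begin{equation}
\label{eq:y}
  dy=\theta-\beta,\qquad \norm\beta_X\le C\kappa .
\end{equation}
Add a constant to $y$ so that $y-\iota$ has mean zero. Since
$d(y-\iota)=d\iota\circ(e-1)-\beta$, we have
\[
  \norm{y-\iota}_{W^{2,3}}\le C\kappa .
\]
This norm is subcritical. In particular, for small $\eta_2$, $y$ takes values
in a fixed tubular neighbourhood of $\iota(M)$, on which the nearest point
projection $\pi$ is smooth. Moreover
$\norm{D\pi(y)-D\pi(\iota)}_{W^{2,3}}\le C\kappa$.

Set $\phi:=\iota^{-1}\circ\pi\circ y:M\to M$. At $x\in M$, the map
$D\pi(\iota(x))$ is the orthogonal projection onto $d\iota(T_xM)$, so it fixes
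the values of $\theta$. Thus
\[
  d(\iota\circ\phi)=\theta+\gamma,\qquad
  \gamma:=\big(D\pi(y)-D\pi(\iota)\big)\theta-D\pi(y)\beta ,
\]
and $\norm\gamma_X\le C\kappa$ by \eqref{eq:algebra}, \eqref{eq:e} and
\eqref{eq:y}. Now $\theta\cdot\theta=g$, while
$\tilde g:=\phi^*g_0=(\theta+\gamma)\cdot(\theta+\gamma)$. Hence
\begin{equation}
\label{eq:gtilde}
  \norm{g-\tilde g}_X\le C\kappa .
\end{equation}

For small $\eta_2$ this gives $\norm{\tilde g-g_0}_X\le\eta_1$. So $\tilde g$
is positive definite, and $\phi$ is a covering map. It is uniformly close to
the identity, hence homotopic to it, and so it is a diffeomorphism. By
\eqref{eq:equiv} and \eqref{eq:gtilde},
\[
  \norm{(\phi^{-1})^*g-g_0}_X=\norm{g-\tilde g}_{X(\tilde g)}\le C\kappa .
\]
This proves Lemma~\ref{lem:critical}.

\medskip

{\bf Step 5: reducing the lower order norm.}
We next make $\kappa$ much smaller than $\eta:=\norm h_X$, up to a multiple of
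$Z(g)$. Let $\e>0$. Below, $C_\e$ may depend on $\e$, and $\eta$ is assumed
small in terms of $\e$.

Take $\xi$ and $k$ from \eqref{eq:BE}. The embedding $W^{3,2}\subset W^{2,3}$
is compact. So the projection $\zeta$ of $\xi$ onto a sufficiently large finite
sum of eigenspaces of $\nabla^*\nabla$, depending only on $\e$, satisfies
\[
  \norm{\xi-\zeta}_{W^{2,3}}\le\e\eta,\qquad \norm\zeta_{C^4}\le C_\e\eta .
\]
Let $\psi_t$ be the flow of $-\zeta$, and put $\hat g:=\psi_1^*g$ and
$\hat h:=\hat g-g_0$. Then
\begin{equation}
\label{eq:hhat}
  \hat h=\cL_{\xi-\zeta}g_0+k+(\psi_1^*h-h)
  +(\psi_1^*g_0-g_0+\cL_\zeta g_0).
\end{equation}
The last term is at most $C_\e\eta^2$ in $C^2$. For the third term,
$\psi_1^*h-h=-\int_0^1\psi_t^*\cL_\zeta h\,dt$ gives
$\norm{\psi_1^*h-h}_{W^{1,2}}\le C_\e\eta^2$. Also
$\norm{\psi_1^*h}_X\le C\eta$, so $\norm{\psi_1^*h-h}_{W^{1,4}}\le C\eta$. By
H\"older's inequality,
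\[
  \norm{\psi_1^*h-h}_{W^{1,3}}\le C_\e(\eta^2)^{1/3}\eta^{2/3}=C_\e\eta^{4/3}.
\]
Using \eqref{eq:k} in \eqref{eq:hhat}, we obtain
\[
  \Vert\hat h\Vert_{W^{1,3}}\le C\big(Z(g)+\e\eta\big)+C_\e\eta^{4/3}.
\]
From $\hat h=\psi_1^*h+(\psi_1^*g_0-g_0)$ we also have
$\Vert\hat h\Vert_X\le C_\e\eta\le\eta_2$. Thus \eqref{eq:Rm} applies to
$\hat g$. Since $Z(\hat g)=Z(g)$, it gives
\begin{equation}
\label{eq:kappa}
  \kappa(\hat g)\le C\big(Z(g)+\e\eta\big)+C_\e\eta^{4/3}.
\end{equation}

\medskip

{\bf Step 6: conclusion.}
We have $\dist(g,g_0)=\dist(\hat g,g_0)$. Apply Lemma~\ref{lem:critical} to
$\hat g$ and use \eqref{eq:kappa}. Fixing first $\e$ and then
$\eta_0\le\eta_1$ small enough, we find
\[
  \dist(g,g_0)\le CZ(g)+\tfrac12\norm{g-g_0}_X
  \qquad\text{whenever }\norm{g-g_0}_X\le2\eta_0 .
\]
If $\dist(g,g_0)\le\eta_0$, we apply this to $\phi_j^*g$, where $(\phi_j)$ is a
minimizing sequence in \eqref{eq:dist}. In the limit,
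$\dist(g,g_0)\le CZ(g)+\frac12\dist(g,g_0)$, and Theorem~\ref{thm:near}
follows.
\end{proof}


\section{Curvature flow and the continuity argument}
\label{sec:flow}

Here we prove Theorem~\ref{thm:main}. Let $M$, $g_0$, $g$ and $\de$ be as in
its statement. The scalar curvature of $g_0$ is
\[
  Y_*:=4\pi\sqrt{2d},
\]
so its Einstein constant is $\lambda=Y_*/4$.

We first show, as in \cite{CGZ,L}, that $g$ is almost Einstein. Adding the two
formulas in \eqref{eq:GB} gives, for any metric,
\begin{equation}
\label{eq:HT}
  4\pi^2d=\int_M\Big(2|W^+|^2+\frac{R^2}{24}-\frac{|E|^2}2\Big)dv .
\end{equation}
For the Yamabe metric $g$ this says
$Y^2=Y_*^2-48\de^2+12\norm E_2^2$. On the other hand, Lemma~\ref{lem:yamabe}
gives $Y^2\le24\norm{W^+}_2^2=Y_*^2+24\de^2$. Hence, for small $\de$,
\begin{equation}
\label{eq:initial}
  \norm E_2^2\le6\de^2,\qquad |Y-Y_*|\le C\de^2,\qquad Z(g)\le C\de .
\end{equation}

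Theorem~\ref{thm:near} does not yet apply, since $g$ is not known to be near
$g_0$. We join $g$ to a metric near $g_0$ by a path on which $Z$ stays small.
Let $g(t)$ be the solution of the $L^2$ curvature flow
\begin{equation}
\label{eq:flow}
  \partial_tg=-\operatorname{grad}\cF(g),\qquad g(0)=g,\qquad
  \cF(g):=\int_M|\Rm|^2\,dv=32\pi^2\chi+4\norm E_2^2 ,
\end{equation}
where $|\Rm|$ is the full tensor norm. We use two results of Streets
\cite{S1}, \cite[Theorem~1.3 and Corollary~1.9]{S2}.
\begin{itemize}
\item[(S1)]
The flow has a smooth solution on a maximal interval $[0,T)$. If $T<\infty$,
the curvature is unbounded on $M\times[0,T)$.
\item[(S2)]
If $|\Rm|\le K$ during $[t-s,t]$, then
$|\nabla^m\Rm|\le C_m(K+s^{-1/2})^{1+m/2}$ at time $t$, for every $m$.
\end{itemize}

The following lemma is essentially due to Lai
\cite[Lemma~2.1 and Corollary~2.2]{L}. We include a proof, which follows the
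argument given there.

\begin{lemma}
\label{lem:flow}
For each $\eta>0$ there is $\de_1>0$ such that, if $\de<\de_1$, then $T>1$,
\begin{equation}
\label{eq:Zt}
  Z(g(t))\le C\de\qquad(0\le t\le1),
\end{equation}
and $\dist(g(1),g_0)\le\eta$.
\end{lemma}

We finish the proof of the theorem first.

\medskip

\noindent
{\bf Completion of the proof of Theorem~\ref{thm:main}.}
Take $\eta_0$ and $C_1$ from Theorem~\ref{thm:near}. By Lemma~\ref{lem:flow},
we can choose $\de_0$ so that
\[
  \dist(g(1),g_0)\le\eta_0,\qquad
  C_1Z(g(t))\le\eta_0/4\quad(0\le t\le1).
\]
Suppose that $\dist(g(t_0),g_0)\le\eta_0$ for some $t_0\in[0,1]$. Then this
distance is at most $\eta_0/4$ by Theorem~\ref{thm:near}. Choose $\phi$ with
$\norm{\phi^*g(t_0)-g_0}_X\le\eta_0/2$. Applying \eqref{eq:equiv} to the metric
$\phi^*g(t_0)$, we get for all $t\in[0,1]$
\[
  \norm{\phi^*g(t)-g_0}_X\le\frac{\eta_0}2+C\norm{g(t)-g(t_0)}_{X(g(t_0))} .
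\]
The flow is smooth on $M\times[0,1]$. So there is $\sigma>0$, depending on $g$
but not on $t_0$, such that the right side is at most $\eta_0$ when
$|t-t_0|\le\sigma$. Starting from $t_0=1$, we reach $t=0$ in finitely many
steps, and find that $\dist(g,g_0)\le\eta_0$. Now Theorem~\ref{thm:near} and
\eqref{eq:initial} give
\[
  \dist(g,g_0)\le C_1Z(g)\le C\de .
\]

For the lower bound, let $h=\phi^*g-g_0$ with $\norm h_X\le\eta_1$. The
integrand of $\cW$ is a quadratic form in the curvature, with coefficients that
depend smoothly on the metric. So \eqref{eq:taylor} gives
\[
  |\cW(g_0+h)-\cW(g_0)-\cW'h|\le C\norm h_X^2 .
\]
Here $\cW'=0$, because $g_0$ minimizes $\cW$ on the $C^2$-open set $\{Y>0\}$.
By \eqref{eq:excess}, $2\de^2\le C\norm h_X^2$. Taking the infimum over $\phi$
proves \eqref{eq:main}. Finally, \eqref{eq:bilip} follows from \eqref{eq:main}
if $\de>0$, and from \eqref{eq:equality} if $\de=0$.
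\hfill$\Box$

\medskip

\noindent
{\bf Proof of Lemma~\ref{lem:flow}.}
We begin with integral estimates for $t\in[0,T)\cap[0,1]$. Since $\cF$ is scale
invariant, the trace of its gradient has integral zero, so the flow preserves
volume. By \eqref{eq:flow} and \eqref{eq:initial},
\begin{equation}
\label{eq:dissipation}
  4\norm{E(t)}_2^2+\int_0^t\norm{\partial_sg}_2^2\,ds
  =4\norm{E(0)}_2^2\le24\de^2 .
\end{equation}
In particular $\cF(g(t))\le C$. The mean scalar curvature $\bar R=\int R\,dv$
satisfies $\bar R'=\int\langle\frac12Rg-\Ric,\partial_tg\rangle\,dv$. So
\eqref{eq:dissipation} and \eqref{eq:initial} give $|\bar R(t)-Y_*|\le C\de$.

Let $Y_t=Y(g(t))$. By \eqref{eq:GB}, the integral $\int(R^2-12|E|^2)\,dv$ is
conformally invariant. Evaluating it on a Yamabe metric conformal to $g(t)$, we
get
\[
  \bar R^2\le\int_MR^2\,dv\le Y_t^2+12\norm E_2^2 .
\]
For small $\de$, therefore, $Y_t$ never vanishes. It is continuous in $t$ and
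positive at $t=0$, so it stays positive. Testing the Yamabe quotient with
$u=1$ gives $Y_t\le\bar R$. It follows that
\[
  \norm{R-\bar R}_2^2\le12\norm E_2^2,\qquad |Y_t-Y_*|\le C\de .
\]
This proves the bound in \eqref{eq:Zt} as long as the flow exists. By the
definition of $Y_t$ and H\"older's inequality, it also gives
\begin{equation}
\label{eq:sobolev}
  (Y_*-C\de)\norm u_4^2\le6\norm{\nabla u}_2^2+Y_*\norm u_2^2
\end{equation}
for the metric $g(t)$. We recall that an inequality
$\norm u_4^2\le S(\norm{\nabla u}_2^2+\norm u_2^2)$ on a complete four-manifold
forces balls of radius $r\le1$ to have volume at least $c(S)r^4$
(see \cite{He}). With a curvature bound, this controls the injectivity radius
from below \cite{CGT}.

Next we claim that, for small $\de$, there is a uniform bound
\begin{equation}
\label{eq:smoothing}
  \sqrt t\,\norm{\Rm(t)}_\infty\le C,\qquad t\in[0,T)\cap[0,1].
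\end{equation}
Otherwise there are flows $g_j(t)$ with $\de_j\to0$, and times $t_j\le1$, such
that $K_j:=\norm{\Rm_j(t_j)}_\infty$ satisfies
\[
  \sqrt{t_j}\,K_j=\max_{0\le t\le t_j}\sqrt t\,\norm{\Rm_j(t)}_\infty
  \longrightarrow\infty .
\]
Then $K_j\to\infty$. For large $j$ we have $|\Rm_j|\le\sqrt2K_j$ during
$[t_j-K_j^{-2},t_j]$. By (S2), the metrics $K_jg_j(t_j)$ have uniform bounds on
all derivatives of curvature, and they satisfy \eqref{eq:sobolev} with the last
term divided by $K_j$. Base them at points where the curvature is largest. A
subsequence converges smoothly, in the pointed Cheeger--Gromov sense, to a
complete non-flat manifold $N$.

The $L^2$ norm of curvature is scale invariant. So $N$ has $\Rm\in L^2$, and
the bound on $Z$ shows that $N$ is Ricci-flat. Moreover
\begin{equation}
\label{eq:bubble}
  Y_*\norm u_4^2\le6\norm{\nabla u}_2^2\qquad\text{for }u\in C_c^\infty(N).
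\end{equation}
Hence $N$ is noncompact and has Euclidean volume growth. By a theorem of Bando,
Kasue and Nakajima \cite[Theorem~1.5]{BKN}, such a manifold has an end
asymptotic to $\R^4/G$, where $G\subset O(4)$ is a finite group acting freely
on $S^3$. Insert in \eqref{eq:bubble} radial functions supported in annuli far
out in this end. The infimum of $6\norm{\nabla u}_2^2/\norm u_4^2$ over radial
$u\in C_c^\infty(\R^4\setminus\{0\})$ is $8\sqrt6\,\pi$, so
\[
  Y_*\le\frac{8\sqrt6\,\pi}{|G|^{1/2}},\qquad\text{that is,}\qquad
  |G|\le\frac{12}d<2 .
\]
Thus $G$ is trivial. By the equality case of the Bishop--Gromov inequality,
$N$ is flat. This contradiction proves \eqref{eq:smoothing}, and (S1) gives
$T>1$.

It remains to estimate $\dist(g(1),g_0)$. Consider any sequence of flows with
$\de_j\to0$. By \eqref{eq:smoothing}, (S2) and \eqref{eq:sobolev}, the metrics
$g_j(1)$ have uniform bounds on all derivatives of curvature and on the
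injectivity radius. They have volume one, and hence bounded diameter. After
pulling back by diffeomorphisms, a subsequence converges smoothly to a metric
$g_\infty$ on $M$. It has volume one, and $\Ric=\lambda g_\infty$ by
\eqref{eq:Zt}. Then \eqref{eq:HT} gives $\de(g_\infty)=0$, so $g_\infty$ is
isometric to $g_0$ by \eqref{eq:equality}. Thus $\dist(g_j(1),g_0)\to0$ along
the subsequence. As the sequence was arbitrary, the lemma follows.
\hfill$\Box$


\section{Technical lemmas}
\label{sec:lemmas}

We now prove the results quoted in the last two sections.

\subsection{An endpoint estimate for one-forms}
\label{sec:forms}

The first lemma is an inhomogeneous version of an inequality of Maz'ya
\cite{M}, together with its dual. Inequalities of this kind were discovered by
Bourgain and Brezis \cite{BB}. On $\R^4$ we use the norms
$\norm f_{H^s}=\Vert(1-\Delta)^{s/2}f\Vert_2$.

\begin{lemma}
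\label{lem:mazya}
\begin{enumerate}
\item
Every real Schwartz vector field $f$ on $\R^4$ satisfies
\begin{equation}
\label{eq:mazya}
  \norm f_{H^{-2}}^2\le4\norm{\dv f}_{H^{-3}}^2+\frac1{8\pi^2}\norm f_1^2 .
\end{equation}
\item
For each $\alpha\in C_c^\infty(\R^4;\R^4)$ there is a smooth function $u$ with
\[
  \norm u_{H^3}+\norm{\alpha-\nabla u}_\infty\le C\norm\alpha_{H^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_t(x)=(4\pi t)^{-2}e^{-|x|^2/4t}$ be the heat kernel. The operators
$(1-\Delta)^{-2}$ and $(1-\Delta)^{-3}$ have kernels
$\int_0^\infty te^{-t}p_t\,dt$ and $\frac12\int_0^\infty t^2e^{-t}p_t\,dt$.
A direct computation shows that
\[
  t\,\de_{ij}\,p_t+2t^2\partial_i\partial_jp_t=\tfrac12x_ix_j\,p_t .
\]
Therefore
\[
  \norm f_{H^{-2}}^2-4\norm{\dv f}_{H^{-3}}^2
  =\iint f(x)\cdot K(x-y)f(y)\,dx\,dy,
\]
where
\[
  K(x)=\frac{x\otimes x}2\int_0^\infty e^{-t}p_t(x)\,dt .
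\]
Since $\int_0^\infty p_t\,dt=(4\pi^2|x|^2)^{-1}$, the matrix $K(x)$ has norm at
most $1/(8\pi^2)$. This proves \eqref{eq:mazya}.

By \eqref{eq:mazya}, every Schwartz field $f$ satisfies
\[
  \Big|\int\alpha\cdot f\Big|\le
  C\norm\alpha_{H^2}\big(\norm f_1+\norm{\dv f}_{H^{-3}}\big).
\]
The Hahn--Banach theorem in $L^1\times H^{-3}$ gives $\beta\in L^\infty$ and
$v\in H^3$, with norms at most $C\norm\alpha_{H^2}$, such that
$\int\alpha\cdot f=\int\beta\cdot f-\int v\dv f$ for all such $f$. That is,
$\alpha=\beta+\nabla v$. Let $u=\rho_\e*v$, where $\rho_\e$ is a standard
mollifier. Then $\alpha-\nabla u=\rho_\e*\beta+(\alpha-\rho_\e*\alpha)$, and
the last term tends to zero uniformly as $\e\to0$. A small enough $\e$ gives
the second statement.
\end{proof}

\begin{lemma}
\label{lem:hodge}
Let $(M,g_0)$ be a closed four-manifold with $b_1(M)=0$. Every smooth one-form
$\theta$ can be written as $\theta=dy+\beta$, with $y$ and $\beta$ smooth and
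\[
  \norm\beta_X\le C\norm{d\theta}_{W^{1,2}} .
\]
\end{lemma}

\begin{proof}
By Hodge theory, $\theta=dy_0+\alpha$ with $d^*\alpha=0$ and
$\norm\alpha_{W^{2,2}}\le C\norm{d\theta}_{W^{1,2}}$. Use a fixed finite
partition of unity to write $\alpha=\sum_i\alpha_i$, with each $\alpha_i$
supported in a coordinate chart. Fix cut-off functions $\varphi_i$, compactly
supported in these charts and equal to $1$ on the supports of the partition.
Let $u_i$ be the function that Lemma~\ref{lem:mazya} assigns to $\alpha_i$.
Then
\[
  \alpha_i=d(\varphi_iu_i)+\beta_i,\qquad
  \beta_i:=\varphi_i(\alpha_i-du_i)-u_i\,d\varphi_i .
\]
Since $H^3\subset L^\infty$, we have
$\norm{\beta_i}_X\le C\norm\alpha_{W^{2,2}}$. Take
$y=y_0+\sum_i\varphi_iu_i$ and $\beta=\sum_i\beta_i$.
\end{proof}

\subsection{A global Coulomb gauge}
\label{sec:gauge}

The next lemma is proved by Uhlenbeck's continuity method \cite{U}. We add a
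zeroth order term to the Coulomb condition. It takes care of parallel
two-forms, which exist for both metrics in Theorem~\ref{thm:main}, and it gives
control of $Q-1$.

\begin{lemma}
\label{lem:gauge}
Let $(M,g_0)$ be a closed four-manifold. There is $\eta>0$ with the following
property. Let $a$ be a smooth one-form with values in $\mathfrak{so}(TM)$ and
$\norm a_{W^{1,2}}\le\eta$, and let $F_a$ be the curvature of $\nabla+a$. Then
there is a smooth section $Q$ of $SO(TM)$ such that $\norm Q_X\le C$ and
$A:=Q^{-1}\nabla Q+Q^{-1}aQ$ satisfies
\[
  \norm A_{W^{1,2}}+\norm{Q-1}_{W^{1,3}}\le
  C\big(\norm{F_a-\Rm_0}_2+\norm a_3\big).
\]
\end{lemma}

\begin{proof}
Write $P=Q-1$ and $S=\frac12(Q-Q^{-1})$. We will solve
\begin{equation}
\label{eq:coulomb}
  \nabla^*A+S=0,\qquad \norm A_4+\norm P_4\le\sigma ,
\end{equation}
where $\sigma>0$ is a small constant depending only on $g_0$.

We first estimate smooth solutions of \eqref{eq:coulomb}. We have
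\begin{equation}
\label{eq:dQ}
  \nabla Q=QA-aQ,\qquad S=P-\tfrac12Q^{-1}P^2 ,
\end{equation}
and $\norm P_4^2\le C\sigma\norm P_{W^{1,2}}$. So for small $\sigma$,
\begin{equation}
\label{eq:P}
  \norm P_{W^{1,2}}\le C\big(\norm A_2+\norm S_2+\norm a_2\big).
\end{equation}
Next, $\nabla S=\frac12(QA+AQ^{-1})-\frac12(aQ+Q^{-1}a)$. Pairing the equation
in \eqref{eq:coulomb} with $S$ gives
\[
  \norm A_2^2+\norm S_2^2\le C\int\big(|a||A|+|P||A|^2\big)
  \le C\big(\norm a_2+\sigma\norm P_4\big)\norm A_2 .
\]
Together with \eqref{eq:P}, and for small $\sigma$, this yields
\begin{equation}
\label{eq:low}
  \norm A_2+\norm P_{W^{1,2}}\le C\norm a_2 .
\end{equation}

The curvature of $\nabla+A$ is
\begin{equation}
\label{eq:FA}
  \Rm_0+d^\nabla A+A\wedge A=Q^{-1}F_aQ ,
\end{equation}
so $|d^\nabla A|\le C(|F_a-\Rm_0|+|P|+|A|^2)$. Also $|\nabla^*A|\le C|P|$. For
$p=2,3$, the H\"older and Sobolev inequalities give
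$\Vert\,|A|^2\Vert_p\le C\sigma\norm A_{W^{1,p}}$. For small $\sigma$ this term
is absorbed in the elliptic estimate for $(d^\nabla,\nabla^*)$. By
\eqref{eq:low},
\begin{equation}
\label{eq:high}
  \norm A_{W^{1,p}}\le C\big(\norm{F_a-\Rm_0}_p+\norm a_2\big),\qquad p=2,3 .
\end{equation}
The estimates in the lemma follow from \eqref{eq:dQ}, \eqref{eq:low}, and
\eqref{eq:high} with $p=2$. Since $\norm{F_a-\Rm_0}_2\le C\eta$, we also get
$\norm A_4+\norm P_4\le C\eta\le\sigma/2$ if $\eta$ is small.

It remains to show that a solution exists. Let $I$ be the set of $t\in[0,1]$
for which \eqref{eq:coulomb} has a smooth solution when $a$ is replaced by
$ta$. Taking $Q=1$ shows that $0\in I$.

The set $I$ is closed. Indeed, \eqref{eq:high} with $p=3$ bounds $A$ in
$W^{1,3}\subset L^{12}$, uniformly for $t\in I$. Then \eqref{eq:FA} and
\eqref{eq:coulomb} bound $A$ in $W^{1,6}$, and hence in a H\"older space. Using
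these equations and \eqref{eq:dQ} repeatedly, we obtain uniform bounds on $Q$
in every $C^m$. So we can pass to limits.

The set $I$ is also open. Under the variation $Q\mapsto Qe^\omega$, with
$\omega$ a section of $\mathfrak{so}(TM)$, the linearization of $\nabla^*A+S$
is
\[
  L\omega=\nabla^*\big(\nabla\omega+[A,\omega]\big)
  +\tfrac12(Q\omega+\omega Q^{-1}).
\]
This operator is elliptic, and
\[
  \int\langle L\omega,\omega\rangle\ge
  (1-C\sigma)\big(\norm{\nabla\omega}_2^2+\norm\omega_2^2\big).
\]
So $L$ is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$. The implicit function
theorem gives solutions for nearby $t$. They are smooth by elliptic regularity,
and they obey the inequality in \eqref{eq:coulomb} because it holds with
$\sigma/2$ on $I$. Thus $I=[0,1]$.
\end{proof}

\subsection{Two Bochner arguments}

The following inequality is due to Gursky \cite{G2}.

\begin{lemma}
\label{lem:yamabe}
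If $b_2^+(M)>0$, then every metric on $M$ satisfies
$Y\le2\sqrt6\,\norm{W^+}_2$.
\end{lemma}

\begin{proof}
Let $\omega\ne0$ be a self-dual harmonic two-form, and put $v=|\omega|^2$ and
$V=R-2\sqrt6\,|W^+|$. The eigenvalues of $W^+$ are at most
$\sqrt{2/3}\,|W^+|$. So the Weitzenb\"ock formula
$\nabla^*\nabla\omega=2W^+\omega-\frac R3\omega$ gives
\[
  \tfrac12\Delta v\ge|\nabla\omega|^2+\tfrac13Vv .
\]
The refined Kato inequality \cite{Se} states that
$|\nabla v|^2\le\frac83v|\nabla\omega|^2$. It follows that $u=(v+\e)^{1/4}$
satisfies $6\Delta u\ge Vu\,v/(v+\e)$ for each $\e>0$. Multiplying by $u$ and
integrating, we obtain
\[
  Y\norm u_4^2\le\int_M\big(6|\nabla u|^2+Ru^2\big)
  \le2\sqrt6\,\norm{W^+}_2\norm u_4^2+\sqrt\e\,\norm V_1 .
\]
Now let $\e\to0$.
\end{proof}

The last lemma is a case of results of Koiso \cite{K}.

\begin{lemma}
\label{lem:rigid}
The standard Einstein metrics on $\CP^2$ and $S^2\times S^2$ are
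infinitesimally rigid.
\end{lemma}

\begin{proof}
Let $k$ solve \eqref{eq:TT}. On $\CP^2$, scale so that $\lambda=6$. Then
$\Ro k=-k+3k(J\cdot,J\cdot)$ for trace-free $k$, where $J$ is the complex
structure. Hence $\langle\Ro k,k\rangle\le2|k|^2$. Integrating by parts and
using $\dv k=0$, we find
\[
  0\le\frac13\int\big|\nabla_ik_{jl}+\nabla_jk_{li}+\nabla_lk_{ij}\big|^2
  =\int\Big(|\nabla k|^2-2\lambda|k|^2+2\langle\Ro k,k\rangle\Big).
\]
By \eqref{eq:TT}, the right side equals
$\int(4\langle\Ro k,k\rangle-12|k|^2)\le-4\norm k_2^2$. So $k=0$.

On $S^2\times S^2$, scale so that $g_0=g_1+g_2$ is a product of unit spheres.
The trace-free symmetric tensors split into three parallel subbundles: the
trace-free tensors on the two factors, the mixed tensors, and the multiples of
$g_1-g_2$. On these, $\Ro$ acts by $-1$, $0$ and $1$, and each component of $k$
solves $\nabla^*\nabla k=2\Ro k$. The first component therefore vanishes. The
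second is parallel, and it vanishes because the holonomy group
$SO(2)\times SO(2)$ fixes no nonzero mixed tensor. So $k=f(g_1-g_2)$ with
$\nabla^*\nabla f=2f$. The condition $\dv k=0$ makes $f$ constant, and then
$f=0$.
\end{proof}


\end{document}
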